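\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\ob}{\bar b}
\newcommand{\ou}{\bar u}
\newcommand{\eps}{\varepsilon}
\newcommand{\ms}[1]{\mathsf{#1}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\uk}{\underline{\kappa}}
\newcommand{\ok}{\overline{\kappa}}

\title{Optimal Disclosure in Sequential Contests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Players in a Tullock contest move one at a time, and a designer decides what each of them learns about earlier efforts. I allow every disclosure policy and characterize the effort profiles that the designer can induce with probability close to one. With three or more players, whatever can be induced in some equilibrium can also be induced in every equilibrium of a policy with finitely many messages. Total effort can be set anywhere between half of the prize and the whole prize, and nowhere else. Hence full transparency does not maximize effort, and secrecy does not minimize it. Three players can be made to dissipate the entire prize, and any number of players can be held to the two-player level. The same construction makes three quantity-setting firms supply the competitive output under any smooth concave demand.
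\end{abstract}

\emph{JEL}: C72, C73, D72, D82, L13

\emph{Keywords}: contest design, information design, full implementation, rent dissipation, oligopoly

\section{Introduction}

The organizer of a contest often has little control over the prize or the cost of effort, but does control what contestants learn about one another. A regulator decides which lobbying expenses are reported and to whom. The sponsor of a research prize decides what feedback entrants get about their rivals. A trade association decides what its members hear about each other's investments. How much can be achieved with this instrument alone?

\citet{H24} answers this question for one family of rules, in which cumulative effort is announced publicly at dates fixed in advance. Within that family, each additional announcement raises total effort. With $n$ players and a prize of one, effort is lowest under secrecy, where it is $(n-1)/n$. It is highest under full transparency, where it is about $0.79$ for three players. Both numbers tend to one as $n$ grows, so these rules affect only the speed at which competition destroys the rent.

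An organizer has many other options. She can report only whether a target was met, treat players differently, or randomize. Such policies raise a new difficulty. The meaning of a coarse message depends on what players are expected to do, so the same policy typically has several equilibria, and the organizer cannot pick among them.

In this paper, I solve the design problem without restricting the disclosure policy and without letting the designer select the equilibrium. There are two main results. The first characterizes the effort profiles that disclosure can induce with probability close to one. Only three constraints remain. Total effort cannot exceed the prize, the last player must best respond, and the player before him must earn what he could secure against the most aggressive last player. The second result shows that multiplicity costs the designer nothing. If $n\geq3$, every profile that satisfies the constraints is approximately the outcome of \emph{all} equilibria, pure or mixed, of a policy with finitely many messages.

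These results change both answers to the design problem. A designer who wants effort can extract virtually the whole prize from three players, and no policy can do better. A designer who wants to limit rent seeking can hold total effort to half of the prize however many players there are, whereas secrecy leads to full dissipation in large contests. The requirement of three players is sharp: with two players, no policy moves the outcome.

The main obstacle is that the designer can punish a deviator only by misleading later players into exerting high effort. Such a bluff works while it is rarely used. If the deviation is expected, later players see through the bluff, and then deviating may indeed be optimal. I remove these equilibria by unraveling. Deviations are sorted into narrow cells, each with its own bluffs. Whenever the bluffs of the lowest cell in use are seen through, the next cell becomes slightly more attractive. Therefore no cell can be the lowest one in use. The designer has no money and does not observe which equilibrium is played, so both the detection and the reward have to be built out of the players' own efforts.

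The method also applies to quantity competition. With any smooth concave demand, an intermediary who only passes information can make three firms supply the competitive output. With linear demand, she can instead secure almost $98\%$ of the monopoly profit for any number of firms, in every equilibrium of a one-shot game.

\paragraph{Literature:}
Sequential contests with public observation were studied by \citet{Dixit}, \citet{GH}, \citet{KK}, and \citet{H24}, whose payoffs and timing I use. \citet{H19} considers further objectives within the same family of rules. \citet{LSA} study incremental disclosure in contests, and \citet{EGKR} design feedback about stochastic successes together with the allocation rule.

The closest paper on general observation of actions is \citet{BHV}. They characterize the outcomes of a two-player game when the follower learns only a set containing the leader's action. They also observe that a threshold can push a leader beyond her Stackelberg quantity, an idea I use in Section~\ref{S:example}. \citet{Myerson}, \citet{Salcedo}, \citet{DE}, and \citet{MR} describe what mediation and information about past moves can achieve in general games. All of these characterizations concern outcomes of \emph{some} equilibrium. My necessary conditions are obedience constraints of the kind familiar from that work. The main contribution here is that they suffice for implementation in \emph{every} equilibrium.

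Information design under adversarial equilibrium selection has been studied by \citet{MPT}, \citet{MOT}, \citet{Sato}, and \citet{KSU}, among others. The last of these papers also finds no gap between partial and full implementation, in dynamic coordination games with binary actions. This literature typically starts a contagion from states of nature in which some action is dominant. Here there is no payoff uncertainty and the game is not supermodular. With simultaneous moves and no payoff uncertainty, signals cannot eliminate a Nash equilibrium, since everyone may ignore them \citep[see, e.g.,][]{Whitmeyer}. \citet{Bagwell} shows that noisy observation of a leader also leaves the simultaneous outcome in place.

I borrow several ideas. Spending a small probability on auxiliary games to unravel unwanted equilibria follows \citet{AM}, although their designer chooses the outcome function and mine cannot. Building beliefs from a chain of ever rarer events goes back to \citet{Myerson} and \citet{Rubinstein}. The unraveling across cells resembles the traveler's dilemma \citep{Basu}. The spreading of best replies in Lemma~\ref{L:available} is related to the rationalizability of many outputs with three Cournot firms \citep{Bernheim}.

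\section{Model}\label{S:model}

Players $1,\dots,n$ move once each, in this order. Unless stated otherwise, $n\geq3$. Player $i$ chooses an effort $x_i\in[0,1]$.\footnote{An effort above one would cost more than the prize.} Write $X_i=x_1+\dots+x_i$ and $X=X_n$. The payoff of player $i$ is $u_i(\bx)=u(x_i,X-x_i)$, where
\[
u(a,s)=\frac{a}{a+s}-a,\qquad u(0,0)=0.
\]
Against a total effort $s>0$ of the others, the best reply and the resulting payoff are
\[
\varphi(s)=(\sqrt s-s)_+\qquad\text{and}\qquad V(s)=(1-\sqrt s)_+^2 .
\]
I extend both functions to $s=0$ by continuity. The largest best reply is $\ob=\frac14$.

The designer commits to a commonly known \emph{disclosure policy}. She privately draws a payoff-irrelevant random variable $\omega$. When player $i$ arrives, she sends him a private message $m_i(\omega,x_1,\dots,x_{i-1})$, and he observes nothing else. The message functions are only required to be measurable. A policy is \emph{finite} if $\omega$ and the messages take finitely many values. The rules in \citet{H24} are the policies that tell each player the cumulative effort at the latest disclosure date.

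A strategy assigns a distribution over efforts to each message. An \emph{equilibrium} is a weak perfect Bayesian equilibrium. That is, it is a Nash equilibrium in which, at every message he can receive, a player acts optimally given some belief about the histories that produce this message. Beliefs follow Bayes' rule on the equilibrium path and are otherwise unrestricted. Using a permissive concept strengthens statements about all equilibria.

\begin{definition}
An equilibrium \emph{$\eps$-induces} a profile $\bx$ if, with probability at least $1-\eps$, the effort of each player $i$ is within $\eps$ of $x_i$. The profile is \emph{attainable} if for every $\eps>0$ some equilibrium of some policy $\eps$-induces it. It is \emph{implementable} if for every $\eps>0$ there is a finite policy that has an equilibrium and all of whose equilibria $\eps$-induce it.
\end{definition}

\section{Example}\label{S:example}

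Take three players. Under secrecy, each exerts $\frac29$ and earns $\frac19$. Under full transparency, total effort is $\frac12+\frac1{2\sqrt3}\approx0.789$. This section explains informally how to go further.

\subsection{The Problem With Simple Threats}

Suppose that the designer sets a target $z_1$ for player 1 and announces only whether he met it. If he did, players 2 and 3 move simultaneously knowing his effort. Total effort then solves $z_1=X(2X-1)$, and player 1 earns $(2X-1)(1-X)$.

If the followers read a miss as $x_1=\frac29$, they exert $\frac29$ each, and player 1 can earn at most $\frac19$ by missing. He prefers to meet any target with $\frac23<X<\frac56$. One bit of information thus already beats full transparency.

If the followers instead read a miss as $x_1=0$, they exert $\frac14$ each. Missing now yields at most $V(\frac12)\approx0.086$, which supports targets up to $X\approx0.890$. But once $X>\frac56$, there is a second equilibrium, in which player 1 misses the target, the followers expect this, and total effort falls back to $\frac23$. A harsher threat does not help, because in the second equilibrium nobody believes it.

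\subsection{Unraveling Approach}

My construction has three ingredients.

The first is a supply of reliable messages. With small probability, the designer runs side contests in which behavior is the same in all equilibria. A player cannot tell whether his message comes from a side contest. He therefore responds to it in the same way when it is used elsewhere, provided that such use is rare. Reliable messages serve as rewards and punishments in still rarer side contests, which creates new reliable messages. In this way, player 3 can be made to exert almost $\frac14$ and player 2 almost $\frac34$. Together these two messages form a threat that leaves player 1 with almost nothing.

The second ingredient is a partition of the efforts of player 1 into narrow cells, each with its own threats. Consider the lowest cell into which he deviates. He would not deviate if its threats worked, so he must trigger them often enough to expose them. The followers then know roughly what he did and respond accordingly. A deviation into this cell also occasionally triggers the threats of the next cell. These are backed by far rarer side contests, so they are exposed as well. The two cells therefore give almost the same payoff.

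The third ingredient is a small bonus that breaks this near tie in favor of the higher cell. It must be paid exactly when the threats of the lower cell are exposed, and the designer cannot observe this. She delegates the decision to player 2. In a side contest, she makes him exactly indifferent between a low effort, which helps player 1, and a high effort, which hurts him. Very rare events break the indifference, and in those events his payoff depends on how player 3 responds to the threats. Player 2 thus pays the bonus in precisely those equilibria in which it is needed.

\section{Characterization}\label{S:characterization}

\begin{theorem}[Characterization Theorem]\label{T:char}
Let $n\geq3$. A profile $\bx$ is attainable if and only if it is implementable, and this holds if and only if
\begin{equation}\label{E:conditions}
0<X\leq1,\qquad x_n=X(1-X),\qquad u_{n-1}(\bx)\geq V\!\left(X_{n-2}+\tfrac14\right).
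\end{equation}
\end{theorem}

Necessity is simple. Each player can secure zero, so total effort is at most one. Nobody moves after the last player, so he best responds, which is the second condition. Whatever he believes, he never exerts more than $\frac14$. This bounds the punishment of player $n-1$ and gives the third condition. The theorem says that there are no other constraints. In particular, two followers are enough to deprive a player of all his rent.

Sufficiency follows from a sharper statement. Call a profile $\bz$, with cumulative efforts $Z_i$, \emph{strict} if
\begin{equation}\label{E:strict}
z_1,\dots,z_{n-1}>0,\qquad Z_{n-1}<1,\qquad z_n=\varphi(Z_{n-1}),\qquad u_{n-1}(\bz)>V(Z_{n-2}+\ob).
\end{equation}
Every profile that satisfies \eqref{E:conditions} is a limit of strict profiles.

\begin{theorem}[Implementation Theorem]\label{T:impl}
Let $n\geq3$, let $\bz$ be strict, and let $\eps>0$. There is a finite policy such that:
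\begin{enumerate}
\item In every equilibrium, the realized profile is exactly $\bz$ with probability at least $1-\eps$.
\item There is a pure equilibrium in which every message is sent with positive probability, except possibly messages that reveal $X_{n-1}$ to the last player.
\end{enumerate}
\end{theorem}

Neither part depends on a choice of off-path beliefs. The first uses only Nash optimality and the sequential rationality of the last player. In the second, off-path beliefs are irrelevant for behavior.

The proof in Appendix~\ref{A:proofs} follows the example and adds two elements. First, a threat could be only partly exposed. The designer therefore randomizes over many threats of very different rarity, so that at most one of them is in this intermediate state. Second, a bonus cannot be delegated to a later player when the deviator is player $n-1$. For all deviators other than player 1, the decision is therefore relayed through player 1, whose effort in a side contest tells the designer which bonus is due.

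\section{Optimal Contests}\label{S:optimal}

\begin{corollary}[Optimal Contests]\label{C:optimal}
Let $n\geq3$.
\begin{enumerate}
\item The total efforts of implementable profiles, and of attainable profiles, form exactly the interval $[\frac12,1]$.
\item Expected total effort is at most $1$ in every equilibrium of every policy. For each $\eps>0$, some finite policy has an equilibrium and makes expected total effort exceed $1-\eps$ in every equilibrium.
\item Any efforts $x_1,\dots,x_{n-2}$ with sum at most $1$ are part of an implementable profile.
\end{enumerate}
If $n=2$, the only attainable profile is $(\frac14,\frac14)$.
\end{corollary}

The table compares this range with the two extreme rules in \citet{H24}.
\begin{center}
\begin{tabular}{cccc}
\hline
Players & Secrecy & Full transparency & All policies\\
\hline
$3$ & $0.667$ & $0.789$ & $[0.5,\,1]$\\
$4$ & $0.750$ & $0.908$ & $[0.5,\,1]$\\
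$5$ & $0.800$ & $0.959$ & $[0.5,\,1]$\\
$\infty$ & $1$ & $1$ & $[0.5,\,1]$\\
\hline
\end{tabular}
\end{center}
Once there are three players, their number does not matter for what the designer can achieve. A research sponsor has no need for a fourth contestant. For a regulator, the entry of more lobbyists need not increase waste.

The corollary also shows that the earlier-mover advantage in \citet{H24} is a feature of particular rules. The profile $(0,\dots,0,\frac14,\frac14)$ is implementable, and it gives all the rent to the last two players. When disclosure is designed, moving early exposes a player to punishment, and only the last two positions offer protection.

\section{Oligopoly}\label{S:oligopoly}

Now let $x_i\in[0,1]$ be the quantity of firm $i$, and let $u(a,s)=a\,h(a+s)$, where $h$ is inverse demand minus a constant marginal cost. Assume that $h$ is twice continuously differentiable, with $h'<0$, $h''\leq0$, and $h(1)=0$. The competitive output is thus $1$. As before, $\varphi$ and $V$ denote the best reply and its payoff. The largest best reply is now the monopoly output $\ob=\varphi(0)$.

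\begin{proposition}[Oligopoly]\label{P:oligopoly}
Let $n\geq3$. Theorem~\ref{T:impl} holds as stated for these payoffs. Every total output between the Cournot duopoly output and the competitive output is the total of an implementable profile. If $h(X)=1-X$, the implementable total outputs form exactly the interval $[\frac{6-\sqrt2}{8},1]$.
\end{proposition}

At the lower end of this interval, the industry earns the fraction $\frac{5+2\sqrt2}{8}\approx0.979$ of the monopoly profit. Control over information about rivals' actions can therefore nearly replace a cartel, without repeated interaction or side payments.

\section{Discussion}\label{S:discussion}

Disclosure alone can place total effort anywhere between half of the prize and the whole prize, and it can do so in every equilibrium. The optimality of full transparency and of secrecy therefore rests on the restriction to a narrow family of rules. Adversarial equilibrium selection does not restore it.

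The results have three limitations. First, the policies establish what is possible and are not practical proposals. They use private messages, very small probabilities, and precise knowledge of payoffs. I do not characterize what public messages can guarantee, although Section~\ref{S:example} indicates that even they improve on full transparency.

Second, Theorem~\ref{T:char} concerns profiles that occur with probability close to one. For maximizing effort this is no restriction, by part 2 of Corollary~\ref{C:optimal}. For minimizing effort it may be. The bound $\frac12$ is not a bound on the mean of a deliberately random total effort, and I do not determine the lowest such mean.

Third, the players are identical. With heterogeneous players, some may be inactive in the simultaneous contest, and the supply of reliable messages would have to be built differently.

\begin{thebibliography}{99}\small
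\bibitem[Abreu and Matsushima(1992)]{AM} Abreu, D. and H. Matsushima (1992). Virtual implementation in iteratively undominated strategies: Complete information. \emph{Econometrica} 60, 993--1008.
\bibitem[Bagwell(1995)]{Bagwell} Bagwell, K. (1995). Commitment and observability in games. \emph{Games and Economic Behavior} 8, 271--280.
\bibitem[Basu(1994)]{Basu} Basu, K. (1994). The traveler's dilemma: Paradoxes of rationality in game theory. \emph{American Economic Review} 84, 391--395.
\bibitem[Bernheim(1984)]{Bernheim} Bernheim, B. D. (1984). Rationalizable strategic behavior. \emph{Econometrica} 52, 1007--1028.
\bibitem[Bizzotto et~al.(2022)]{BHV} Bizzotto, J., T. Hinnosaar, and A. Vigier (2022). The limits of limited commitment. arXiv:2205.05546.
\bibitem[Dixit(1987)]{Dixit} Dixit, A. (1987). Strategic behavior in contests. \emph{American Economic Review} 77, 891--898.
\bibitem[Doval and Ely(2020)]{DE} Doval, L. and J. C. Ely (2020). Sequential information design. \emph{Econometrica} 88, 2575--2608.
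\bibitem[Ely et~al.(2023)]{EGKR} Ely, J. C., G. Georgiadis, S. Khorasani, and L. Rayo (2023). Optimal feedback in contests. \emph{Review of Economic Studies} 90, 2370--2394.
\bibitem[Even-Dar et~al.(2009)]{EMN} Even-Dar, E., Y. Mansour, and U. Nadav (2009). On the convergence of regret minimization dynamics in concave games. \emph{Proceedings of STOC}.
\bibitem[Glazer and Hassin(2000)]{GH} Glazer, A. and R. Hassin (2000). Sequential rent seeking. \emph{Public Choice} 102, 219--228.
\bibitem[Hinnosaar(2019)]{H19} Hinnosaar, T. (2019). Contest architecture with public disclosures. arXiv:1905.11004.
\bibitem[Hinnosaar(2024)]{H24} Hinnosaar, T. (2024). Optimal sequential contests. \emph{Theoretical Economics} 19, 207--244. arXiv:1802.04669.
\bibitem[Kahana and Klunover(2018)]{KK} Kahana, N. and D. Klunover (2018). Sequential lottery contests with multiple participants. \emph{Economics Letters} 163, 126--129.
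\bibitem[Koh et~al.(2024)]{KSU} Koh, A., S. Sanguanmoo, and K. Uzui (2024). Informational puts. arXiv:2411.09191.
\bibitem[Levy et~al.(2019)]{LSA} Levy, P., D. Sarne, and Y. Aumann (2019). Temporal information design in contests. \emph{Proceedings of IJCAI}.
\bibitem[Makris and Renou(2023)]{MR} Makris, M. and L. Renou (2023). Information design in multistage games. \emph{Theoretical Economics} 18, 1475--1509.
\bibitem[Mathevet et~al.(2020)]{MPT} Mathevet, L., J. Perego, and I. Taneva (2020). On information design in games. \emph{Journal of Political Economy} 128, 1370--1404.
\bibitem[Morris et~al.(2024)]{MOT} Morris, S., D. Oyama, and S. Takahashi (2024). Implementation via information design in binary-action supermodular games. \emph{Econometrica} 92, 775--813.
\bibitem[Myerson(1986)]{Myerson} Myerson, R. B. (1986). Multistage games with communication. \emph{Econometrica} 54, 323--358.
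\bibitem[Rubinstein(1989)]{Rubinstein} Rubinstein, A. (1989). The electronic mail game: Strategic behavior under ``almost common knowledge''. \emph{American Economic Review} 79, 385--391.
\bibitem[Salcedo(2013)]{Salcedo} Salcedo, B. (2013). Implementation without commitment in moral hazard environments. arXiv:1303.0916.
\bibitem[Sato(2023)]{Sato} Sato, H. (2023). Robust implementation in sequential information design under supermodular payoffs and objective. \emph{Review of Economic Design} 27.
\bibitem[Whitmeyer(2026)]{Whitmeyer} Whitmeyer, M. (2026). What it is to obey. arXiv:2611.32741.
\end{thebibliography}

\clearpage
\appendix
\section{Proofs}\label{A:proofs}

I first prove Theorem~\ref{T:impl}, for the \emph{contest case} of Section~\ref{S:model} and the \emph{oligopoly case} of Section~\ref{S:oligopoly} together. After the preliminaries, the proof has four parts.
\begin{enumerate}
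\item Section~\ref{A:devices} builds messages that induce given efforts in every equilibrium, as long as they are used rarely.
\item Section~\ref{A:switch} builds the switch through which player $n-1$ detects an exposed threat.
\item Section~\ref{A:policy} defines the policy.
\item Section~\ref{A:verify} rules out deviations and exhibits an equilibrium.
\end{enumerate}
Section~\ref{A:rest} derives the remaining results.

\subsection{Preliminaries}

In both cases $u(a,s)=a\,h(a+s)$, with $h(X)=\frac1X-1$ in the contest case. In the oligopoly case, I scale $h$ so that all payoffs lie in $[-1,1]$, as they do in the contest. Differentiating the first-order condition there gives $-1<\varphi'\leq-\frac12$ on $[0,1)$, and hence $\frac12\leq\ob<1$.

The following facts hold in both cases. The function $u$ is continuous away from $(0,0)$, concave in $a$ (strictly if $s>0$), and strictly decreasing in $s$ if $a>0$. The functions $\varphi$ and $V$ are continuous and vanish on $[1,\infty)$, and $V$ is strictly decreasing on $[0,1]$. The sum $s+\varphi(s)$ is strictly increasing, so $\varphi(s)<1-s$ for $s<1$. Under any belief, the last player has at most one best reply, and it is at most $\ob$.

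Let $k\geq1$, $v\geq0$, and $(k,v)\neq(1,0)$. Denote by $e_k(v)$ the symmetric equilibrium effort of $k$ simultaneous players who face a fixed outside effort $v$. It solves $e=\varphi(v+(k-1)e)$, is continuous in $v$, and is positive if and only if $v<1$. In the contest case with $v\leq1$, it equals $X(1-X)$, where $X$ is the larger root of $X=v+kX(1-X)$. If $k\geq2$ and $v>0$, then $e_k(v)<\ob$, because $\varphi(v+(k-1)\ob)<\ob$.

Finally, let $S_y(a)=u(a,y+\varphi(y+a))$. This is the payoff of player $n-1$ when $X_{n-2}=y$ and the last player best responds. For $y\in(0,1)$, we have $0<e_2(y)<1-y$ and
\begin{equation}\label{E:S}
S_y(0)=S_y(1-y)=0,\qquad S_y(e_2(y))=V(y+e_2(y))>V(y+\ob).
\end{equation}

\begin{lemma}[Stability]\label{L:stable}
Let $I\subseteq[0,1]$ be a closed interval containing $e=e_k(v)$. Consider a sequence of situations in which $k$ players draw efforts from $I$, independently of each other and of a nonnegative random outside effort. Suppose that the outside effort converges uniformly to $v$, and that the largest gain from a deviation within $I$ converges to zero. Then all efforts converge to $e$ in probability.
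\end{lemma}

\begin{proof}
\emph{Oligopoly case.} Payoffs are continuous, so every weak limit of the effort distributions is an equilibrium of the game on $I$ with outside effort $v$. It is pure by strict concavity. In a pure equilibrium with total $X$, each effort is the projection of $-h(X)/h'(X)$ onto $I$. This projection is nonincreasing in $X$, so $(e,\dots,e)$ is the only equilibrium.

\emph{Contest case.} I use a convexity argument of the kind in \citet{EMN}. Let $F$ be the sum of the $k$ efforts. Put $U(F)=u(F,v)$ if $v>0$, and $U(F)=1-F$ if $v=0$. The function
\[
\Phi(x_1,\dots,x_k)=\sum_{j}u(e,v+F-x_j)-U(F)
\]
is continuous. Adding up the gains from deviating to $e$ gives $\limsup\mathbb E\Phi\leq0$. It remains to show that $\Phi\geq0$, with equality only at $(e,\dots,e)$.

If $v\geq1$, then $e=0$ and $\Phi=-u(F,v)$, so this is clear. If $v<1$, let $X=v+ke$, so that $X^2=v+(k-1)e$. The strictly convex function $u(e,\cdot)$ has slope $-e/X^2$ at $X-e$. The concave function $U$ has slope $-(k-1)e/X^2$ at $ke$, and $U(ke)=k\,u(e,X-e)$. Replacing both functions by these tangents turns $\Phi$ into zero, so $\Phi\geq0$. Equality requires $F-x_j=(k-1)e$ for all $j$, and also $F=ke$ if $v>0$. As $(k,v)\neq(1,0)$, this forces $x_j=e$ for all $j$.
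\end{proof}

\subsection{Reliable Messages}\label{A:devices}

A \emph{scenario} is a deterministic disclosure rule with finitely many messages. I describe a finite policy as a list of scenarios with positive \emph{weights}, drawn with probabilities proportional to the weights. A scenario that randomizes is shorthand for several deterministic ones.

Fix a strategy profile. The weight of an event is its probability times the sum of all weights. The \emph{weighted payoff} from an effort at a message is the conditional expected payoff times the weight with which the message is sent. Each player moves once, so in equilibrium he maximizes the weighted payoff at each message of positive weight. Events of weight $w$ change the comparison between two efforts by at most $2w$.

\begin{definition}
Let $i<n$ and $a\in(0,1)$. A \emph{device} for effort $a$ of player $i$ is a finite list $\cD$ of weighted scenarios, with a message to player $i$ called the \emph{handle} and a number $\kappa>0$ called the \emph{capacity}, such that the following hold.
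\begin{itemize}
\item[(D1)] Let $\cD$ be part of a finite policy whose other scenarios use no message of $\cD$ except the handle. Call the weight with which they send the handle the \emph{load}. In every equilibrium with load at most $\kappa$, player $i$ chooses $a$ at the handle.
\item[(D2)] On its own, $\cD$ has a pure equilibrium in which every message has positive weight and, at the handle, the weighted payoff from $a$ exceeds that from any other effort by more than $2\kappa$.
\end{itemize}
If such a device exists, $a$ is \emph{available} to player $i$.
\end{definition}

The equilibrium in (D2) remains optimal at all messages of $\cD$ inside a larger policy, as long as the load is at most $\kappa$.

An effort $b$ is \emph{available to player $n$} if $b=\varphi(a_1+\dots+a_{n-1})$, with each $a_i$ available to player $i$. An \emph{anchor} for $b$ consists of devices of capacity one for these efforts, together with a scenario of weight one. This scenario sends their handles to players $1,\dots,n-1$ and a new message, the handle of the anchor, to player $n$. Under a load of at most $\kappa$, his weighted payoff at this message is within $\kappa$ of $u(\cdot,a_1+\dots+a_{n-1})$. For any desired precision, the anchor therefore has a positive capacity within which his best reply is that close to $b$.

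Devices and anchors can be copied. A copy uses new messages, and its weights and capacity are multiplied by any common positive factor. Distinct devices and anchors below are always such copies.

Let $c=e_n(0)$ be the effort under secrecy.

\begin{lemma}[Starting point]\label{L:base}
The effort $c$ is available to every player. Some $b^*<c$ is available to player $n$, and in the contest case $b^*<0.21$.
\end{lemma}

\begin{proof}
Let $y_0=(n-2)c$ and $V_0=V(y_0+c)=S_{y_0}(c)$. I first find $a^*$ with $S_{y_0}(a^*)>V_0$ and $b^*:=\varphi(y_0+a^*)<c$. In the oligopoly case, any $a^*$ slightly above $c$ works, because $S_{y_0}'(c)=c\,h'(nc)\varphi'(y_0+c)>0$.

In the contest case, let $a^*$ maximize the strictly concave function $S_{y_0}(a)=a/\sqrt{y_0+a}-a$. The total $X^*=\sqrt{y_0+a^*}$ solves $X^2(2X-1)=y_0$, whereas $nc=\frac{n-1}n$ solves $X(2X-1)=y_0$. Hence $X^*>nc$. Also $X^*>0.7$, since $y_0\geq\frac29>0.196$. So $b^*=X^*(1-X^*)<\min\{c,0.21\}$.

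Fix $i<n$ and $a\in\{c,a^*\}$. For both values, $u(a,y_0+b^*)>V_0$. It suffices to build a device for effort $a$ of player $i$. Let $I=[c-\delta,c+\delta]\subset(0,1)$ with $\delta>0$ small. Take four scenarios, in which every player receives the message $\ms0$ unless stated otherwise.
\begin{itemize}
\item Weight $1$: there are no exceptions.
\item Weight $\lambda$: player $n-1$ receives $\ms1$. Player $n$ receives $\ms1$ if $x_{n-1}=a^*$ and $x_1,\dots,x_{n-2}\in I$.
\item Weight $\lambda^2$: player $n-1$ receives $\ms1$, and player $n$ receives $\ms2$.
\item Weight $\lambda^3$: player $i$ receives the handle. Player $n$ receives $\ms2$ if $x_i=a$.
\end{itemize}
The capacity is $\lambda^4$. At message $\ms1$, player $n$ knows that $X_{n-1}$ is within $n\delta$ of $y_0+a^*$, whatever his belief. Fix $\delta$ so small that every resulting best reply $b$ satisfies $u(a^*,y_0+b)\geq V_0+\theta$, for some constant $\theta>0$.

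For (D1), take any sequence of policies and equilibria as in (D1), with $\lambda\to0$. The efforts at $\ms0$ are optimal in the first scenario up to $O(\lambda)$. By Lemma~\ref{L:stable}, they converge to $c$ in probability. At message $\ms1$, the conditional payoff of player $n-1$ is then at least $V_0+\theta-o(1)$ from $a^*$. It is at most $V_0+o(1)$ from all other efforts, uniformly. So he eventually chooses $a^*$. It follows that the effort of player $n$ at $\ms2$ converges to $b^*$. At the handle, the conditional payoff from $a$ thus converges to $u(a,y_0+b^*)>V_0$, while all other efforts yield at most $V_0+o(1)$. This proves (D1) for all small $\lambda$.

For (D2), fix the effort $a^*$ for player $n-1$ at $\ms1$ and the effort $a$ at the handle. Restrict all efforts at $\ms0$ to $I$. The messages sent then do not depend on the remaining efforts. Treating each remaining pair of a player and a message as a separate agent gives a game with continuous concave payoffs, which has a pure equilibrium. By Lemma~\ref{L:stable}, the efforts at $\ms0$ converge to $c$ as $\lambda\to0$. An effort outside $I$ then loses an amount bounded away from zero in the first scenario, so it is unprofitable. The estimates above show that $a^*$ is optimal at $\ms1$. They also show that $a$ is optimal at the handle by a weighted margin of order $\lambda^3$, which exceeds $2\lambda^4$ for small $\lambda$.
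\end{proof}

\begin{lemma}[Extension]\label{L:extend}
Let $i<n$. Let $Y$ be a limit of sums of available efforts of players $1,\dots,i-1$. Let $R$ and $P$ be limits of sums of available efforts of players $i+1,\dots,n$. If $a>0$ and $u(a,Y+R)>V(Y+P)$, then $a$ is available to player $i$.
\end{lemma}

\begin{proof}
The inequality is strict, so we may assume that $Y$, $R$, and $P$ are themselves such sums. Take devices and sufficiently precise anchors for all the summands, each with capacity one. Add a scenario of weight one, as follows. The players before $i$ receive the handles for $Y$. Player $i$ receives a new handle. The later players receive the handles for $R$ if $x_i=a$, and the handles for $P$ otherwise.

No old handle is loaded beyond its capacity. In the new scenario, $a$ therefore beats all other efforts by a fixed margin. Any capacity below half of this margin gives (D1). For (D2), use the equilibria of the constituent devices, let player $i$ choose $a$, and let player $n$ best respond at the handles of the anchors.
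\end{proof}

\begin{lemma}[Availability]\label{L:available}
Every effort in $(0,1)$ is available to players $1,\dots,n-2$. Every effort in $(0,1-\ob)$ is available to player $n-1$. Efforts arbitrarily close to $0$ and to $\ob$ are available to player $n$.
\end{lemma}

\begin{proof}
Let $A_i$ be the closure of the set of efforts available to player $i$. For $i<n$, let $[\ell_i,r_i]$ be the connected component of $A_i$ that contains $c$. Let $\ell_n=\min A_n$ and $r_n=\max A_n$, so that $\ell_n\leq b^*<c\leq r_n$. Put
\[
\Delta_i=r_i-\ell_i,\qquad L=\sum_{j\leq n}\ell_j,\qquad D=1-L>0,\qquad w_-=\sum_{j<n}\ell_j,\qquad w_+=\sum_{j<n}r_j .
\]
By the definition of availability, $\varphi$ maps $[w_-,w_+]$ into $[\ell_n,r_n]$. For $i<n$, put
\[
T_i=\sum_{j>i}\Delta_j>0,\qquad s_i=L-\ell_i,\qquad t_i=s_i+T_i,\qquad O_i=\{a>0:u(a,s_i)>V(t_i)\}.
\]

I claim that all efforts in $O_i$ are available and that $O_i\subseteq[\ell_i,r_i]$. Let $R=\sum_{j>i}\ell_j$ and $P=\sum_{j>i}r_j$. For $Y$ between $\sum_{j<i}\ell_j$ and $(i-1)c$, let $O(Y)=\{a>0:u(a,Y+R)>V(Y+P)\}$. By Lemma~\ref{L:extend}, its elements are available. It is an open interval, and it is nonempty because $V(Y+R)>V(Y+P)$. A point of $O(Y)$ also lies in $O(Y')$ for all nearby $Y'$, so the union of these intervals is connected. The union contains $O_i$, at the lowest $Y$. It also contains $c$, since at the highest $Y$ we have $u(c,Y+R)>V((n-1)c)\geq V(Y+P)$. This proves the claim.

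If $t_i\geq1$, then $O_i=(0,1-s_i)$, so $\ell_i=0$ and $\Delta_i\geq D$. I will also use the following consequence of $\varphi(s)<1-s$:
\begin{equation}\label{E:zero}
0\leq\ell\leq\varphi(s)\ \text{ and }\ s\geq1-\ell\quad\Longrightarrow\quad\ell=0 .
\end{equation}

\emph{Contest case.} If $t_i<1$, the endpoints of $O_i$ solve $a^2-(1-s_i-V(t_i))a+s_iV(t_i)=0$. The squared length of $O_i$ is the discriminant, which equals
\[
T_i\bigl(T_i+4(1-\sqrt{t_i})\bigr)\geq T_i\bigl(T_i+2(1-t_i)\bigr)\geq T_i(2D-T_i).
\]
Let $g(\theta)=\sqrt{\theta(2-\theta)}$ for $\theta\leq1$, and $g(\theta)=1$ for $\theta>1$. The length above is also at least $T_i$. Hence $\Delta_i\geq D\,g(T_i/D)$ for every $i<n$, whether or not $t_i<1$.

Next, $\theta:=\Delta_n/D$ is at least $\frac1{25}$. To see this, note that $w_+\geq(n-1)c\geq\frac49$. If $w_-\leq\frac14$, then $r_n=\frac14$ and $\Delta_n>0.04$. If $w_->\frac14$, let $w=\min\{w_+,1\}$. Then
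\[
\Delta_n\geq\varphi(w_-)-\varphi(w)=(w-w_-)\left(1-\frac1{\sqrt{w_-}+\sqrt w}\right)\geq\frac{\min\{\Delta_{n-1},D\}}7\geq\frac{D\,g(\theta)}7 .
\]
So $7\theta\geq g(\theta)$, and $\theta>0$ gives $\theta\geq\frac1{25}$.

It follows that $\Delta_{n-1}\geq D\,g(0.04)=0.28D$ and $\Delta_{n-2}\geq D\,g(0.32)>0.72D$. Thus $\Delta_{n-1}+\Delta_{n-2}\geq D$, and $w_+\geq1-\ell_n$. By \eqref{E:zero}, $\ell_n=0$.

Suppose that $L>0$. The endpoint $\ell_i$ is not in the open set $O_i$, so $u(\ell_i,s_i)\leq V(t_i)$. Summing over $i<n$ gives $D\leq\sum_{i<n}V(t_i)$. Since $\Delta_n=r_n\geq c\geq\ell_i$, we have $t_i\geq L$ for all $i<n$, and $t_i\geq L+D=1$ for $i\leq n-3$. Therefore $1-L\leq2(1-\sqrt L)^2$, that is, $L\leq\frac19$. But then $r_n=\frac14$ and $t_i\geq\frac14$, so $\frac89\leq D\leq2V(\frac14)=\frac12$. This is a contradiction.

So $L=0$ and $r_n=\frac14$. Then $O_{n-1}=(0,\frac34)$. For $i\leq n-2$, this gives $t_i\geq1$ and $O_i=(0,1)$.

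\emph{Oligopoly case.} If $t_i<1$, then $O_i$ contains both $\varphi(t_i)$ and $\varphi(t_i)+T_i$. Hence $\ell_i\leq\varphi(t_i)$ and $\Delta_i\geq\min\{T_i,D\}$ for every $i<n$. From $\varphi'\leq-\frac12$, we get
\[
\Delta_n\geq\varphi(w_-)-\varphi(w_+)\geq\tfrac12\min\{\Delta_{n-1}+\Delta_{n-2},D\}.
\]
If $\Delta_n<D/2$, the right-hand side is at least $\frac12\min\{3\Delta_n,D\}>\Delta_n$, which is impossible. So $\Delta_i\geq D/2$ for all $i$. Then $w_+\geq1-\ell_n$, and $t_i\geq1-\ell_i$ for $i\leq n-2$. By \eqref{E:zero}, $\ell_i=0$ for all $i\neq n-1$.

In particular, $t_i\geq1$ for $i\leq n-2$, and $r_{n-2}\geq D=1-\ell_{n-1}$. Apply Lemma~\ref{L:extend} to player $n-1$ with $(Y,R,P)=(1-\ell_{n-1},0,c)$. All efforts in $(0,\ell_{n-1})$ are available, so $\ell_{n-1}=0$. Thus $L=0$, $r_n=\ob$, and $O_i=(0,1)$ for $i\leq n-2$. Finally, Lemma~\ref{L:extend} with $(Y,R,P)=(1-\ob,0,\ob)$ makes $(0,\ob)\supseteq(0,1-\ob)$ available to player $n-1$.
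\end{proof}

An anchor is \emph{$\eta$-high} if, within its capacity, it induces an effort of at least $\ob-\eta$. It is \emph{$\eta$-low} if it induces at most $\eta$. By Lemma~\ref{L:available}, both exist for every $\eta>0$.

Call a strategy profile \emph{orderly} if every device whose load is within its capacity is obeyed at its handle, and the last player acts optimally at every message, with beliefs as in the definition of equilibrium. By (D1), every equilibrium is orderly. The guarantees of anchors hold in all orderly profiles.

\subsection{The Switch}\label{A:switch}

For $y\in(0,1)$, let $\ou(y)=\frac12[V(y+e_2(y))+V(y+\ob)]$. By \eqref{E:S}, we can choose efforts $0<a^-(y)<e_2(y)<a^+(y)<1-y$ with
\[
S_y(a^-(y))=S_y(a^+(y))=\ou(y)>V(y+\ob).
\]
Let $\ms{hi}$ be a given message to the last player. A \emph{switch at $y$} has its own messages $\ms m$, $\ms t^-$, and $\ms t^+$, and the following \emph{rule}. Player $n-1$ receives $\ms m$. For $\sigma\in\{-,+\}$, player $n$ receives $\ms t^\sigma$ if $X_{n-2}=y$ and $x_{n-1}=a^\sigma(y)$. Otherwise he receives $\ms{hi}$.

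The message $\ms t^\sigma$ is never sent under any other condition, so it reveals $X_{n-1}$. Under the rule, player $n-1$ is therefore exactly indifferent between $a^-(y)$ and $a^+(y)$. The next lemma breaks this tie according to the last player's efforts at some other messages $\ms G_1,\dots,\ms G_M$, which I call \emph{gauges}.

\begin{lemma}[Switch]\label{L:switch}
Fix $y\in(0,1)$, $\nu\in(0,\ob)$, an integer $M\geq1$, and $\eta\in(0,\ob)$ with $V(y+\ob-\eta)<\ou(y)$. There is $\eta'>0$ such that, for any signs $\sigma_1,\dots,\sigma_M$, there are scenarios of arbitrarily small total weight with the following property. They use only the messages of the switch, $\ms{hi}$, the gauges, and messages not used elsewhere.

Take an orderly profile of a policy that contains these scenarios. Suppose that all other scenarios that send $\ms m$ follow the rule, and that $X_{n-2}=y$ almost surely when they send it. Suppose that the effort at $\ms{hi}$ is at least $\ob-\eta$, and that for some $j$ the efforts $b_l$ at the gauges satisfy
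\begin{equation}\label{E:reading}
b_l\geq\ob-\eta'\ \text{ for all } l<j,\qquad b_j\leq\ob-\nu .
\end{equation}
Then the unique best reply at $\ms m$ is $a^{\sigma_j}(y)$.
\end{lemma}

When \eqref{E:reading} holds, I say that the gauges \emph{read $j$}.

\begin{proof}
Drop $y$ from the notation for $a^\sigma$ and $\ou$. Let
\[
\chi^\sigma=\ou-u(a^\sigma,y+\ob)>0,\qquad \psi^\sigma(b)=1+\frac{u(a^\sigma,y+b)-\ou}{\chi^\sigma}.
\]
Each $\psi^\sigma$ is continuous and strictly decreasing on $[0,\ob]$, with $\psi^\sigma(\ob)=0$. Put $c_0=\min_\sigma\psi^\sigma(\ob-\nu)>0$ and $C=\max_\sigma\psi^\sigma(0)$.

Let $\ms G_0$ be the handle of a new $\eta'$-high anchor, and let $b_0$ be the effort there. In each scenario below, players $1,\dots,n-2$ receive handles of new devices for the effort $y/(n-2)$. The new devices and the new anchor have enough capacity for all of these scenarios. One scenario, of weight $1$, follows the rule. For each $l=1,\dots,M$, two more scenarios follow the rule with one change:
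\begin{itemize}
\item with weight $\lambda^l/\chi^{\sigma_l}$, the message $\ms t^{\sigma_l}$ is replaced by $\ms G_l$;
\item with weight $\lambda^l/\chi^{-\sigma_l}$, the message $\ms t^{-\sigma_l}$ is replaced by $\ms G_0$.
\end{itemize}
Under the unchanged rule, $a^-$ and $a^+$ both yield $\ou$, and any other effort yields at most $V(y+\ob-\eta)<\ou$. The changed scenarios have total weight $O(\lambda)$. For small $\lambda$, both $a^-$ and $a^+$ therefore beat all other efforts. Fix such a $\lambda<1$ that also satisfies $C\lambda/(1-\lambda)\leq c_0/2$.

The weighted payoff from $a^{\sigma_j}$ minus that from $a^{-\sigma_j}$ is
\[
\sum_{l=1}^M\pm\lambda^l\left[\psi^{\sigma_l}(b_l)-\psi^{-\sigma_l}(b_0)\right],
\]
with a plus sign at $l=j$. Let $\theta=\max_\sigma\psi^\sigma(\ob-\eta')$. Each term with $l<j$ is at least $-\theta$. The term with $l=j$ is at least $\lambda^jc_0-\theta$. The later terms sum to at least $-\lambda^jc_0/2$. The total is positive if $\eta'$ is so small that $M\theta<\lambda^Mc_0/2$.

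The other scenarios of the policy contribute nothing to this difference, and they favor $a^\pm$ over all other efforts. The conclusion therefore survives when all the new weights are multiplied by any positive factor.
\end{proof}

\subsection{The Policy}\label{A:policy}

Fix a strict profile $\bz$ and $\eps\in(0,1)$, and let $Z_0=0$. Each constant below depends only on those chosen before it.

\paragraph{Tempting deviations.}
Put $V_i=0$ for $i\leq n-2$, and $V_{n-1}=V(Z_{n-2}+\ob)$. Choose $\alpha>0$ with $u_i(\bz)\geq V_i+5\alpha$ for all $i<n$. For $d\in[0,1]$, define
\[
f_i(d)=e_{n-i}(Z_{i-1}+d),\qquad W_i(d)=u\bigl(d,\,Z_{i-1}+(n-i)f_i(d)\bigr).
\]
Thus $W_i(d)$ is the payoff from a deviation to $d$ when the later players know about it and move simultaneously. The function $W_i$ is continuous, and $W_i(1)\leq W_i(0)=0$. So
\[
K_i=\{d:W_i(d)\geq V_i+3\alpha\}
\]
is a compact, possibly empty, subset of $(0,1)$. On $K_i$ we have $f_i<\ob$. For $i\leq n-2$ this was noted in the preliminaries. For $i=n-1$, the equality $f_i(d)=\ob$ would give $W_i(d)\leq V_i$. Choose $\zeta\in(0,\frac14)$ and $\nu\in(0,\ob/2)$ such that, for all $i<n$,
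\begin{equation}\label{E:K}
K_i\subseteq[2\zeta,1-2\zeta]\qquad\text{and}\qquad f_i\leq\ob-2\nu\ \text{ on }K_i .
\end{equation}

\paragraph{Size of the bonus.}
Let $\cE=[\zeta,1-\zeta]$, $\xi=\min\{\zeta/n,(1-\ob)/2\}$, and $y(d)=d+(n-3)\xi$. Then $y(\cE)$ is a compact subset of $(0,1)$. For $d\in\cE$ and $y=y(d)$, put
\[
H(d)=d\,h\bigl(y+2e_2(y)\bigr),\qquad H^\sigma(d)=d\,h\bigl(y+a^\sigma(y)+\varphi(y+a^\sigma(y))\bigr).
\]
The function $H$ is continuous and positive. On $y(\cE)$, the gap $S_y(e_2(y))-\ou(y)$ is bounded away from zero. By uniform continuity, so is $e_2(y)-a^-(y)$. Since $s+\varphi(s)$ is strictly increasing, there is $\beta\in(0,1)$ such that, for all $d\in\cE$ and $s\in[0,1]$,
\begin{equation}\label{E:beta}
H^+(d)\leq H(d)\leq H^-(d)-2\beta,\qquad u(d,s+\ob/3)\geq u(d,s+2\ob/3)+2\beta .
\end{equation}
Choose distinct $p_0,p_1\in\cE$ with $|H(p_0)-H(p_1)|\leq\beta$. Choose $0<\eta<\min\{\ob/3,1-\ob\}$ such that
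\begin{equation}\label{E:eta}
V(1-2\eta)\leq\min\{\alpha,\beta\},\qquad V(Z_{n-2}+\ob-\eta)\leq V_{n-1}+\alpha,
\end{equation}
and such that $V(y+\ob-\eta)<\ou(y)$ for all $y\in y(\cE)$.

\paragraph{The stock.}
The \emph{stock} consists of the following devices and anchors:
\begin{itemize}
\item a device for effort $z_i$ of each player $i\leq n-2$;
\item a device for effort $\xi$ of each player $2,\dots,n-1$;
\item a device for effort $1-\ob-\eta$ of player $n-1$;
\item an $\eta$-high anchor with handle $\ms{hi}$, and an $\eta$-low anchor with handle $\ms{lo}$.
\end{itemize}
Scale the stock to a total weight of at most $\eps/4$, and let $\kappa$ be its smallest capacity. Choose positive numbers $\Gamma$, $\gamma$, $\tau$, and an integer $N$, in this order, such that
\begin{equation}\label{E:constants}
\begin{gathered}
4n\Gamma\leq\min\{\kappa,\eps/4\},\qquad 2\gamma<\Gamma\min\{\alpha,\beta\},\\
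\tau\leq\min\{\nu,\alpha/2\},\qquad 10\tau<\gamma\beta,\qquad N\geq2/\tau .
\end{gathered}
\end{equation}

\paragraph{Cells.}
There is $\delta\in(0,\zeta)$ with the following property, for all $i<n$ and $d\in[0,1]$.
\begin{itemize}
\item[($*$)] Suppose that players $i+1,\dots,n$ move simultaneously, with player $n$ not randomizing. Suppose that they face an independent, nonnegative outside effort within $\delta$ of $Z_{i-1}+d$, and that none of them can gain more than $\delta$. Then player $n$ exerts at most $f_i(d)+\tau$. Moreover, if $F$ is their total effort and $x\in[0,1]$ is within $\delta$ of $d$, then $|\mathbb E\,u(x,Z_{i-1}+F)-W_i(d)|\leq\tau$.
\end{itemize}
Otherwise, a sequence of counterexamples with $\delta\to0$, fixed $i$, and convergent $d$ would contradict Lemma~\ref{L:stable}. Shrink $\delta$ further so that, over distances of at most $\delta$, each $W_i$ varies by at most $\tau$, while $H$ and all functions $u(\cdot,s+2\ob/3)$ with $s\in[0,1]$ vary by at most $\beta$.

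Partition $[0,1]$ into nondegenerate intervals of length at most $\delta/2$. Call them \emph{cells} and number them $1,\dots,J$ from left to right. In cell $j$, pick a point $d_j\notin\{z_1,\dots,z_n\}$. Let $\eta'\leq\eta$ be small enough for Lemma~\ref{L:switch} with $M=J+1$, at each of the finitely many points $y(p_0)$, $y(p_1)$, and $y(d_j)$ with $d_j\in\cE$.

\paragraph{Threats.}
A \emph{threat} against player $i<n$ contains an $\eta'$-high anchor. If $i\leq n-2$, it also contains a device for effort $1-\ob-\eta$ of player $n-1$, and devices for effort $\xi$ of players $i+1,\dots,n-2$. To \emph{call} the threat is to send its handles to players $i+1,\dots,n$, whatever efforts these players choose.

Fix one prototype threat for each $i$. Suppose that each prototype weighs at most $w_0$ and that all its capacities are at least $2\uk>0$. Put $\ok=2(w_0+\uk)/\delta>\uk$. For each $i$, take copies $s=1,\dots,(J+1)N$ of the prototype, with copy $s$ scaled by $\rho^s$. Here $\rho>0$ is so small that all threats together weigh at most $\eps/4$ and
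\begin{equation}\label{E:rho}
N\ok\rho\leq\uk .
\end{equation}
Group the copies into consecutive \emph{blocks} $1,\dots,J+1$ of $N$ threats each. For $j\leq J$, the $j$th \emph{gauge of player $i$} is the handle of the anchor in the last threat of block $j$. His gauge $J+1$ is $\ms{lo}$.

\paragraph{The protocol.}
The \emph{protocol} sends player $i$ a message $\ms g_i$ as long as all earlier players have chosen their efforts in $\bz$. Suppose that player $i<n$ is the first to deviate, and that $x_i$ lies in cell $j$. The protocol then calls a threat against him. With probability $1-\frac1N$ it is drawn uniformly from block $j$, and with probability $\frac1N$ uniformly from block $j+1$.

\paragraph{The scenarios.}
Suppose that we are given finitely many efforts $d\in\cE$, each with its own switch at $y(d)$. To \emph{test} player 1 on these efforts means the following. Players $2,\dots,n-2$ receive the stock handles for $\xi$. If $x_1$ is one of the given efforts, the rule of its switch is applied to players $n-1$ and $n$. Otherwise, they receive the stock handle for $1-\ob-\eta$ and $\ms{hi}$.

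The policy consists of the stock, the threats, and the following scenarios.
\begin{enumerate}
\item \emph{Main scenario}, of weight $1$. The protocol is run from player 1.
\item \emph{Rehearsal} for each $i=2,\dots,n-1$, of weight $\Gamma$. Players $1,\dots,i-1$ receive the stock handles for $z_1,\dots,z_{i-1}$. If they all comply, the protocol is run from player $i$. Otherwise, the remaining players receive the stock handles for $\xi$ and $\ms{hi}$.
\item \emph{Bonus for player 1}, of weight $\gamma$. Player 1 receives $\ms g_1$ and is tested on the points $d_l\in\cE$. The switch of $d_l$ uses the gauges of player 1, with sign $-$ on gauge $l-1$ and sign $+$ on all others.
\item \emph{Relay} for each $i=2,\dots,n-1$, of weight $\Gamma$. Player 1 receives a new message $\ms r_i$ and is tested on $p_0$ and $p_1$. The switch of $p_\pi$ uses the gauges of player $i$, with sign $-$ on the gauges $j\equiv\pi\pmod2$ and sign $+$ on all others.
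\item \emph{Bonus for player $i$}, for each $i=2,\dots,n-1$, of weight $\gamma$. Player 1 receives $\ms r_i$, and player $i$ receives $\ms g_i$. The other players among $2,\dots,n-1$ receive the stock handles for $\xi$. Player $n$ receives $\ms{lo}$ if $(x_1,x_i)=(p_\pi,d_l)$ for some $\pi$ and $l$ with $l-1\equiv\pi\pmod 2$. Otherwise he receives $\ms{hi}$.
\item The scenarios of Lemma~\ref{L:switch} for each of these switches. They are scaled so that together they weigh at most $\min\{\Gamma,\uk\rho^{(J+1)N}\}$.
\end{enumerate}
Items 2--6 weigh at most $4n\Gamma$. Everything other than the main scenario therefore weighs less than $\eps$, and the main scenario has probability at least $1-\eps$. Neither the main scenario nor the threats use the stock. Hence the stock is within its capacity under every strategy profile.

\subsection{Proof of the Implementation Theorem (Theorem~\ref{T:impl})}\label{A:verify}

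Fix an orderly profile and a player $i<n$. His weighted payoff from effort $x$ at $\ms g_i$ is
\begin{equation}\label{E:payoff}
q\,\Pi(x)+\gamma B(x).
\end{equation}
Here $q$ is the weight with which the protocol sends $\ms g_i$, $\Pi(x)$ is his expected payoff in the protocol, and $B(x)$ is his expected payoff in his bonus scenario. We have $q\leq2$. We also have $q\geq\Gamma$, because of the main scenario if $i=1$ and the rehearsal if $i\geq2$.

Call threat $s$ against player $i$ \emph{credible} if it is called with weight at most $\uk\rho^s$. Call it \emph{exposed} if it is called with weight at least $\ok\rho^s$.

\begin{lemma}[Threats]\label{L:threats}
In an orderly profile, any effort followed by a credible threat gives player $i$ at most $V_i+\alpha$, and the last player exerts at least $\ob-\eta'$ at the handle of that threat.

In an equilibrium, any effort in cell $j$ followed by an exposed threat from block $j$ gives player $i$ a payoff within $\tau$ of $W_i(d_j)$. The last player exerts at most $f_i(d_j)+\tau$ at the handle of that threat.
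\end{lemma}

\begin{proof}
The handles of a credible threat carry a load of at most $2\uk\rho^s$, including their use by the switches. This is within capacity. So the last player exerts at least $\ob-\eta'$, and for $i\leq n-2$ the last two players together exert at least $1-2\eta$. The first claim follows from \eqref{E:eta}.

A threat in block $j$ is called only after $X_{i-1}=Z_{i-1}$ and an effort in cell $j-1$ or $j$. Conditional on the call, the later players thus move simultaneously against an outside effort within $\delta$ of $Z_{i-1}+d_j$. All other uses of each of their messages weigh at most $(w_0+\uk)\rho^s$. If the threat is exposed, none of them can gain more than $2(w_0+\uk)/\ok=\delta$ conditional on the call. The second claim follows from ($*$).
\end{proof}

\begin{lemma}[Bonus]\label{L:bonus}
Take an orderly profile in which the gauges of player $i$ read $j$, and in which player $n-1$ best responds at the switches that use these gauges.
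\begin{enumerate}
\item If $i\geq2$, the unique best reply at $\ms r_i$ is $p_\pi$ with $\pi\equiv j\pmod2$.
\item If the profile is an equilibrium, $j<J$, and $d_j,d_{j+1}\in\cE$, then $B(d_{j+1})\geq B(x)+\beta$ for every $x$ in cell $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
The stock is within capacity, so Lemma~\ref{L:switch} applies. Consider a test whose switches use these gauges. By \eqref{E:beta}, a listed effort $d$ gives player 1 at least $H(d)+2\beta$ if its switch has sign $-$ on gauge $j$. It gives him at most $H(d)$ if the sign is $+$. By \eqref{E:eta}, an effort that is not listed gives him at most $\beta$.

In the relay, $p_\pi$ therefore yields at least $H(p_\pi)+2\beta$, and every other effort yields at most $H(p_\pi)+\beta$. The only other use of $\ms r_i$ has weight $\gamma$, and $\Gamma\beta>2\gamma$. This proves part 1.

For part 2 with $i=1$, the effort $d_{j+1}$ yields at least $H(d_{j+1})+2\beta$. Any $x$ in cell $j$ yields at most $\max\{H(d_j),\beta\}\leq H(d_{j+1})+\beta$. For $i\geq2$, player 1 chooses $p_\pi$. Then $d_{j+1}$ is followed by $\ms{lo}$, and any $x$ in cell $j$ is followed by $\ms{hi}$. With $s=y(p_\pi)$,
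\[
B(d_{j+1})\geq u(d_{j+1},s+\ob/3)\geq u(d_{j+1},s+2\ob/3)+2\beta\geq u(x,s+2\ob/3)+\beta\geq B(x)+\beta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:impl}]
\emph{Part 1.} Fix an equilibrium. I show by backward induction that each player $i$ chooses $z_i$ at $\ms g_i$. The main scenario then yields exactly $\bz$. The message $\ms g_n$ is sent only when $X_{n-1}=Z_{n-1}$, so the claim holds for $i=n$.

Let $i<n$, and suppose that the claim holds for all later players, so that $\Pi(z_i)=u_i(\bz)$. Suppose that player $i$ deviates at $\ms g_i$ with positive probability. Let $j$ be the lowest cell into which he deviates with positive probability. Let $x\neq z_i$ be an optimal effort in this cell. Comparing $x$ with $z_i$ in \eqref{E:payoff} gives
\begin{equation}\label{E:tempting}
\Pi(x)\geq u_i(\bz)-2\gamma/\Gamma\geq V_i+4\alpha .
\end{equation}

All threats in a block $l$ are called with the same weight, which I denote by $\Lambda_l$. If a threat is not credible, then by \eqref{E:rho} all later threats in its block are exposed. So at most one threat in block $j$ is neither credible nor exposed. With probability at least $1-\frac2N\geq1-\tau$, the effort $x$ is thus followed by a credible or exposed threat from block $j$. By Lemma~\ref{L:threats},
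\[
\Pi(x)\leq\max\{V_i+\alpha,\ W_i(d_j)+\tau\}+\tau,
\]
and the second entry can be dropped if no threat in block $j$ is exposed. In view of \eqref{E:tempting}, some threat in block $j$ is exposed, and
\begin{equation}\label{E:upper}
\Pi(x)\leq W_i(d_j)+2\tau .
\end{equation}
Together, \eqref{E:tempting} and \eqref{E:upper} give $d_j\in K_i$. By \eqref{E:K}, $j<J$ and $d_j,d_{j+1}\in\cE$.

Next, the gauges of player $i$ read $j$. The threats in blocks $l<j$ are never called, so the efforts at gauges $l<j$ are at least $\ob-\eta'$. The last threat in block $j$, with number $s=jN$, is exposed. The effort at gauge $j$ is therefore at most $f_i(d_j)+\tau\leq\ob-\nu$. By Lemma~\ref{L:bonus},
\begin{equation}\label{E:bonus}
B(d_{j+1})\geq B(x)+\beta .
\end{equation}

Finally, let $\mu$ be the weight of his deviations into cell $j$ in the protocol. There are no deviations into cell $j-1$, so $\Lambda_j\leq\mu/N$. Hence, by \eqref{E:rho},
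\[
\Lambda_{j+1}\geq\frac{\mu}{N^2}\geq\frac{\Lambda_j}N\geq\frac{\ok\rho^s}N\geq\ok\rho^{s+1}.
\]
So every threat in block $j+1$ is exposed. By Lemma~\ref{L:threats},
\begin{equation}\label{E:lower}
\Pi(d_{j+1})\geq W_i(d_{j+1})-\tau-\tfrac2N\geq W_i(d_j)-3\tau .
\end{equation}
By \eqref{E:upper}, \eqref{E:bonus}, and \eqref{E:lower}, moving from $x$ to $d_{j+1}$ raises \eqref{E:payoff} by at least $\gamma\beta-5\tau q\geq\gamma\beta-10\tau>0$. This contradicts the optimality of $x$ and completes the induction.

\emph{Part 2.} Define a pure profile as follows. Inside each device, use the equilibrium in (D2). At $\ms g_i$, player $i$ chooses $z_i$. At each switch, player $n-1$ chooses $a^\sigma$, where $\sigma$ is the sign on gauge $J+1$. At each $\ms r_i$, player 1 chooses $p_\pi$ with $\pi\equiv J+1\pmod2$. The remaining messages go to the last player. They are handles of anchors, which have positive weight, and messages $\ms t^\pm$, which reveal $X_{n-1}$. At each of them he chooses his best reply, which exists because $X_{n-1}>0$.

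No threat is called. So all loads are within capacity, and the profile is orderly. By (D2), play is optimal at all messages of the devices. All threats are credible, and the effort at $\ms{lo}$ is at most $\eta\leq\ob-\nu$. The gauges of every player therefore read $J+1$. By Lemmas~\ref{L:switch} and~\ref{L:bonus}, play is optimal at the switches and at the messages $\ms r_i$. At $\ms g_i$ with $i<n$, any $x\neq z_i$ has $\Pi(x)\leq V_i+\alpha\leq\Pi(z_i)-4\alpha$. It lowers \eqref{E:payoff} by at least $4\alpha\Gamma-2\gamma>0$.

Hence the profile is an equilibrium. All messages have positive weight, except possibly some of the messages $\ms t^\pm$.
\end{proof}

\subsection{Proofs of the Remaining Results}\label{A:rest}

\begin{proof}[Proof of Theorem~\ref{T:char}]
Implementable profiles are clearly attainable. Let $\bx$ be attainable, and take a sequence of equilibria whose realized profiles converge to $\bx$ in probability. In each of them, every player earns at least zero. For any $d\in(0,1]$, player $n$ can deviate to the constant effort $d$. So can player $n-1$, who is then followed by an effort of at most $\ob$. In the limit, these two players therefore earn at least
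\begin{equation}\label{E:secure}
u(d,X_{n-1})\qquad\text{and}\qquad u(d,X_{n-2}+\ob),
\end{equation}
respectively, for every $d\in(0,1]$.

If $X=0$, these bounds give them at least $1$ and $\frac14$, which together exceed the prize. So $X>0$, and equilibrium payoffs converge to $u_i(\bx)$. Their sum $1-X$ is nonnegative. The first bound in \eqref{E:secure} says that $x_n$ is a best reply to $X_{n-1}\leq1$. Hence $X_{n-1}>0$ and $X=\sqrt{X_{n-1}}$, that is, $x_n=X(1-X)$. The second bound is the last condition in \eqref{E:conditions}.

Conversely, the set of implementable profiles is closed, and by Theorem~\ref{T:impl} it contains all strict profiles. It remains to approximate a profile that satisfies \eqref{E:conditions} by strict ones. With $y=X_{n-2}$ and $a=x_{n-1}$, the conditions say that $0<y+a\leq1$, $x_n=\varphi(y+a)$, and $S_y(a)\geq V(y+\frac14)$. Here $S_y(a)=a/\sqrt{y+a}-a$ is concave in $a$.

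If $0<y<1$, move $a$ slightly toward $e_2(y)$. By \eqref{E:S}, the inequality becomes strict and $0<a<1-y$. Then adjust $x_n$, and make $x_1,\dots,x_{n-2}$ positive without changing their sum. If $y=0$, the inequality forces $a=\frac14=e_2(0)$. If $y=1$, then $a=0=e_2(1)$. In both cases, $(y,a)$ is a limit of pairs $(y',e_2(y'))$ with $0<y'<1$, which give strict profiles by \eqref{E:S}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:optimal}]
Take any $x_1,\dots,x_{n-2}$ with sum $y\in[0,1]$, and let $x_{n-1}=x_n=e_2(y)$. This profile satisfies \eqref{E:conditions}, which proves part 3. Its total effort is the root $X\geq\frac12$ of $y=X(2X-1)$, and it covers $[\frac12,1]$ as $y$ varies.

Conversely, let $\bx$ satisfy \eqref{E:conditions}, with $y=X_{n-2}$. The function $V$ is convex, with $V(\frac14)=\frac14$ and $V'(\frac14)=-1$. Since $x_{n-1}=X^2-y$,
\[
X(1-X)-y\,\frac{1-X}{X}=u_{n-1}(\bx)\geq\tfrac14-y .
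\]
This is impossible if $X<\frac12$, which proves part 1.

Expected payoffs are nonnegative and sum to at most $1-\mathbb EX$. Together with part 1, this gives part 2.

The proof that \eqref{E:conditions} is necessary also applies to $n=2$, with $X_0=0$. It gives $X(1-X)\geq\frac14$, so $\bx=(\frac14,\frac14)$. This profile is attained under secrecy.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:oligopoly}]
Theorem~\ref{T:impl} was proved for both cases. Let the first $n-2$ firms produce positive quantities with sum $y\in(0,1)$, and let the last two produce $e_2(y)$ each. By \eqref{E:S}, this profile is strict. Its total $y+2e_2(y)$ moves continuously from the duopoly output $2e_2(0)$ to $1$. The endpoints follow because the set of implementable profiles is closed.

Let $h(X)=1-X$, so that $\varphi(s)=\frac12(1-s)_+$, $V(s)=\frac14(1-s)_+^2$, and $\ob=\frac12$. The argument that led to \eqref{E:secure} shows that an attainable profile has $X\leq1$ and $X_{n-1}=2X-1$. With $y=X_{n-2}$, it also gives
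\[
(2X-1-y)(1-X)\geq V\!\left(y+\tfrac12\right)\geq\tfrac1{16}-\tfrac y4 .
\]
If $X\leq\frac34$, this implies $(2X-1)(1-X)\geq\frac1{16}$, that is, $X\geq\frac{6-\sqrt2}8$.

Conversely, if $\frac{6-\sqrt2}8<X\leq\frac23$, the first inequality in the display is strict for all small $y>0$. So $X$ is the total of a strict profile. Totals in $[\frac23,1]$ were covered above, and the lower endpoint follows by closedness.
\end{proof}

\end{document}
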